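\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\gp}[1]{#1^{\mathrm{gp}}}
\newcommand{\fs}{\mathrm{fs}}

\title{Lifting firm points with a single chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herr, Mehidi, Pieropan and Poiret showed that a condition on monoids, firmness, decides whether a log point lifts along a log flat morphism after a finite field extension. We prove their theorem using one chart and one explicit curve. The proof needs no Artin fans and works over any base, so it also lifts points over Dedekind domains without a logarithmic Hensel lemma.
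\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{problem}\label{prob}
Let $f\colon X\to Y$ be a morphism of log schemes. Decide from the monoids involved whether a point of $Y$ comes from a point of $X$.
\end{problem}

Abramovich introduced firmaments to study Problem~\ref{prob} for toroidal morphisms \cite[\S2.4]{Abr09}. Herr, Mehidi, Pieropan and Poiret \cite{HMPP25} solved it for log flat morphisms, up to a finite extension of the ground field. This paper gives a direct proof of their main theorem, followed by a proof of its application to rational points.

\subsection{The lifting criterion}

Given $p\colon S\to Y$, write $X_S\coloneqq X\times_Y^{\fs}S$ for the fine and saturated fiber product.

\begin{definition}[{\cite[Definition 1.2]{HMPP25}}]\label{def:firm}
A \emph{witness} at a geometric point $\bar s\to S$ is a geometric point $w\to X_S$ over $\bar s$ together with a left inverse
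\[
t\colon \Mbar_{X_S,w}\longrightarrow \Mbar_{S,\bar s}
\]
of the natural homomorphism $\Mbar_{S,\bar s}\to\Mbar_{X_S,w}$. The map $p$ is \emph{$f$-firm at $\bar s$} when a witness exists, and \emph{$f$-firm} when this holds for all $\bar s$.
\end{definition}

The condition involves only the fiber $X\times_Y^{\fs}\bar s$ and is unchanged by enlarging the field of $\bar s$. It therefore depends only on the image $s\in S$ of $\bar s$, and can be tested at any point over $s$ of any strict $S$-scheme.

\begin{theorem}[{\cite[Theorem 1.3]{HMPP25}; \S\ref{s:lifts}}]\label{thm:main}
Suppose $f\colon X\to Y$ is log flat and locally of finite presentation. A log point $s\to Y$ is $f$-firm if and only if $s'\to Y$ lifts to $X$ for some strict morphism of log points $s'\to s$ given by a finite field extension. For log smooth $f$, the extension can be chosen separable.
\end{theorem}

Our argument does not use that the base is a point, and we prove the following more general statement.

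\begin{theorem}[{\S\ref{s:lifts}}]\label{thm:base}
Suppose $f\colon X\to Y$ is log flat and locally of finite presentation. A morphism $p\colon S\to Y$ is $f$-firm at $s\in S$ if and only if there is a commutative square
\[
\begin{tikzcd}
Z \ar[r] \ar[d] & X \ar[d,"f"]\\
S \ar[r,"p"] & Y
\end{tikzcd}
\]
in which $Z\to S$ is strict, flat, locally of finite presentation, and has $s$ in its image. For log smooth $f$, one can choose $Z\to S$ \'etale.
\end{theorem}

Here is the idea. A chart makes $X$ flat over a toric model $W$. A witness prescribes the coordinates of a lift to $W$ up to units. The admissible units form a scheme $T$ over $S$, and we take $Z=X\times_WT$. To see that $Z$ has a point over $s$, we write down a curve in $T$ whose image in $W$ converges to the image of $w$. Since $X\to W$ is open, the general point of this curve comes from $X$.

\subsection{Application to rational points}

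The main application in \cite{HMPP25} is a claim of Abramovich \cite[after Theorem 2.4.18]{Abr09}. The terminology is recalled in \S\ref{ss:firmaments}.

\begin{theorem}[{\cite[Theorem 1.12]{HMPP25}; \S\ref{ss:dedekind}}]\label{thm:dedekind}
Let $S$ be the spectrum of a Dedekind domain whose fraction field $K$ has characteristic zero, and let $f\colon X\to Y$ be a dominant morphism of integral proper $K$-varieties. After shrinking $S$, one can find a proper log smooth birational model $f'\colon X'\to Y'$ of $f$ over $K$ and a proper log smooth model $g\colon\mathscr X'\to\mathscr Y'$ of $f'$ over $S$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $K$-point of $X'$ at which the log structure is trivial induces an $S$-point of $\mathscr Y'$ lying in the firmament of $g$.
\item If an $S$-point of $\mathscr Y'$ meets the locus of trivial log structure and lies in the firmament of $g$, then it lifts to $\mathscr X'$ over an \'etale cover $S'\to S$. In particular, its generic point lifts to $X'$ over $S'_K$.
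\end{enumerate}
\end{theorem}

To deduce this from Theorem~\ref{thm:base}, one must know that points in the firmament are firm. We prove this for proper maps in Proposition~\ref{prop:firmament}. The comparison is stated in \cite[Theorem 1.11]{HMPP25} for surjective maps, but Example~\ref{ex:blowup} shows that surjectivity is not enough.

\subsection{Context and earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite[\S2]{HMPP25}. It uses the Artin fan of a log scheme, its local functoriality, covers by atomic log schemes, and flatness over Olsson's stack of log structures. Firmness is translated into a section of a map of Artin fans \cite[Proposition 2.2]{HMPP25}, and the fiber of $X$ is shown to surject onto a closed substack of its Artin fan \cite[Lemma 2.6]{HMPP25}. A limit argument and a logarithmic Hensel lemma then give the log smooth case of Theorem~\ref{thm:base} \cite[Corollary 4.13]{HMPP25}. The proof in Section~\ref{s:lifts} replaces all of these steps and takes place entirely among schemes.

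We keep from \cite{HMPP25} the plan of lifting first to a combinatorial model and then using that flat maps are open. Charts and flatness are used in \cite[Proposition 2.8]{HMPP25} to show that firmness passes to generizations. The equations of our scheme $T$ appear, for monomial maps of affine spaces, in \cite[\S4.3.1]{HMPP25}. Degenerating along a one-parameter subgroup is a standard device of toric geometry. Our contribution is the curve \eqref{eq:curve}, which makes these ideas work in an arbitrary chart over an arbitrary base.

The logarithmic Hensel lemma is due to Denef \cite[3.2]{Den16} and to Loughran, Skorobogatov and Smeets \cite[Proposition 5.13]{LSS20}. Browning, Lyczak and Smeets derive from it a local solubility criterion in terms of Kato fans \cite[Proposition 5.4]{BLS23}. Quasi-sections of log flat and log smooth morphisms were studied by Nakayama \cite{Nak09}. The family of standard log points in \S\ref{ss:firmaments} is a rigidified form of the evaluation space of Abramovich, Chen, Gillam and Marcus \cite{ACGM10}. None of the results mentioned in this subsection is used in our proofs.

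\subsection*{Conventions}

Log schemes are fine and saturated (f.s.), with log structures $M$ in the \'etale topology, and $\Mbar=M/\OO^*$. We write log structures multiplicatively and other monoids additively, and set $\Aff_P\coloneqq\Spec\ZZ[P]$. A \emph{log point} is a log scheme whose underlying scheme is the spectrum of a field. Geometric points carry the pulled-back log structure. The \emph{value} $m(w)$ of $m\in M_w$ is the value at $w$ of its image in $\OO$; it is nonzero exactly when $m$ is a unit. The standard facts we use are listed in Appendix~\ref{app}.

\section{From firmness to log lifts}\label{s:lifts}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:base}. All we need to know about $f$ is its local form.

A \emph{chart} for $f$ is a homomorphism $P\to Q$ of fine monoids with compatible strict morphisms $Y\to\Aff_P$ and $X\to\Aff_Q$. It yields a strict morphism
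\[
h\colon X\longrightarrow W\coloneqq Y\times_{\Aff_P}\Aff_Q .
\]
For a log scheme $T$ over $Y$, a $Y$-morphism $T\to W$ is the same as a homomorphism $Q\to\Gamma(T,M_T)$ extending the given one on $P$.

\begin{definition}[{Kato; see \cite[\S1]{INT13}}]\label{def:flat}
The morphism $f$ is \emph{log flat} if, fppf locally on $X$ and $Y$, it has a chart with $P\subseteq Q$ and $h$ flat.\footnote{In \cite{HMPP25} this notion is stated in the equivalent form given by \cite[Theorem 4.6]{Ols03}, namely that $X\to\mathsf{Log}_Y$ is flat.}
\end{definition}

If $f$ is log smooth, Kato's criterion provides such charts \'etale locally, with $h$ smooth and with the order of the torsion subgroup of $\gp Q/\gp P$ invertible on $X$ \cite[Theorem 3.5]{Kat89}, \cite[Theorem IV.3.3.1]{Ogu18}.

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Suppose the square exists. Choose a geometric point $\bar z\to Z$ over $s$, with images $w$ in $X_S$ and $\bar s$ in $S$. Then $\Mbar_{X_S,w}\to\Mbar_{Z,\bar z}=\Mbar_{S,\bar s}$ is a witness.

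Conversely, let $(w,t)$ be a witness over $s$. Let $k$ be the field of $w$, and let $\bar s\colon\Spec k\to S$ be its image. We may replace $Y$ and $X$ by strict fppf covers and $S$ by its pullback: the new $X_S$ is strict and surjective over the old one, so the witness lifts, and a square for the new data gives one for the old. We may thus assume that $f$ has a chart as in Definition~\ref{def:flat}. In the log smooth case, we use only \'etale covers and take a chart from Kato's criterion. The map $h$ is locally of finite presentation, because $X$ and $W$ are so over $Y$.

\smallskip
\emph{Step 1: the scheme $Z$.}
Put $M\coloneqq M_{X_S,w}$. The chart gives homomorphisms $a\colon P\to M_{S,\bar s}$ and $b\colon Q\to M$, and $a(q)$ maps to $b(q)$ for $q\in P$. Choose a section of $M_{S,\bar s}\to\Mbar_{S,\bar s}$ by \ref{A:monoid}, and form the composite
\[
e\colon Q\xrightarrow{\ b\ }M\longrightarrow\Mbar\xrightarrow{\ t\ }\Mbar_{S,\bar s}\longrightarrow M_{S,\bar s}.
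\]
As $t$ is a left inverse, $a$ and $e|_P$ agree modulo units. So there is a homomorphism $\chi\colon\gp P\to\OO_{S,\bar s}^*$ with
\begin{equation}\label{eq:chi}
a(q)=\chi(q)\,e(q)\qquad(q\in P).
\end{equation}
Replace $S$ by an affine \'etale neighborhood $\Spec R$ of $\bar s$ on which $e$ and $\chi$ are defined and \eqref{eq:chi} holds. Write $z^q$ for the monomials of the group ring $R[\gp Q]$, and set
\[
T\coloneqq\Spec R[\gp Q]\big/\bigl(z^q-\chi(q): q\in\gp P\bigr),
\]
with the log structure pulled back from $S$. If $\gp Q/\gp P\cong\ZZ^r\oplus\bigoplus_i\ZZ/d_i$, this ring is obtained from $R$ by adjoining $r$ invertible variables and, for each $i$, a $d_i$th root of a unit. Hence $T\to S$ is flat and of finite presentation.

By \eqref{eq:chi}, the homomorphism $q\mapsto z^q e(q)$ on $Q$ extends $a$. It therefore defines a $Y$-morphism $\sigma\colon T\to W$. Let $Z$ be the fiber product in the diagram
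\[
\begin{tikzcd}
 & Z \ar[r] \ar[d] & X \ar[d,"h"]\\
S & T \ar[l] \ar[r,"\sigma"] & W.
\end{tikzcd}
\]
Since $h$ is strict, the underlying scheme of $Z$ is the ordinary fiber product. Thus $Z\to S$ is strict, flat and locally of finite presentation.

\smallskip
\emph{Step 2: $Z$ has a point over $s$.}
By \ref{A:monoid}, choose a splitting $M\cong\OO_{X_S,w}^*\times\Mbar$ and a homomorphism $\ell\colon\Mbar\to\NN$ vanishing only at $0$. Define a multiplicative map
\[
\psi\colon M\longrightarrow k[u],\qquad (c,\bar m)\longmapsto c(w)\,u^{\ell(\bar m)}.
\]
Each $\psi(m)$ is a nonzero monomial whose value at $u=0$ is $m(w)$, and it is constant when $m$ is a unit. We also apply $\psi$ to $M_{S,\bar s}$ through the map $M_{S,\bar s}\to M$. Consider the assignment
\begin{equation}\label{eq:curve}
z^q\longmapsto\frac{\psi(b(q))}{\psi(e(q))}\in k[u,u^{-1}]^*\qquad(q\in Q).
\end{equation}
For $q\in P$, the right side is the constant $\chi(q)(\bar s)$ by \eqref{eq:chi}. So \eqref{eq:curve} defines a morphism of schemes $\gamma\colon\GG_{m,k}\to T$ over $\bar s$.

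The scheme $W$ is affine over $Y$, with coordinates indexed by $Q$. The curve $\sigma\gamma$ lies over the point $p(\bar s)$, and its $q$th coordinate is
\[
\frac{\psi(b(q))}{\psi(e(q))}\cdot e(q)(\bar s)=
\begin{cases}
\psi(b(q))&\text{if $e(q)$ is a unit,}\\
0&\text{otherwise.}
\end{cases}
\]
These are polynomials in $u$, so $\sigma\gamma$ extends to $\Aff^1_k\to W$. At $u=0$, the $q$th coordinate equals $b(q)(w)$ in both cases. Indeed, if $e(q)$ is not a unit then neither is $b(q)$, because $e$ factors through $b$.

Thus $0\in\Aff^1_k$ goes to the image of $w$, which lies in $h(X)$. As $h(X)$ is open by \ref{A:open}, the generic point of $\GG_{m,k}$ also goes to $h(X)$. Hence $Z\times_T\GG_{m,k}$ is nonempty, and $Z$ has a point over $s$.

\smallskip
In the log smooth case, $h$ is smooth and the $d_i$ are invertible at $s$. So $Z\to S$ is smooth over a neighborhood of $s$, and by \ref{A:section} we can replace $Z$ by an \'etale neighborhood of $s$.
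\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:base} with $S=s$. A lift over $s'$ gives a square with $Z=s'$. Conversely, if $s\to Y$ is firm, then $Z$ is nonempty and locally of finite type over the field of $s$. Take for $s'$ a closed point of an affine open of $Z$. Its residue field is a finite extension by the Nullstellensatz, and is separable if $Z\to s$ is \'etale.
\end{proof}

\begin{example}
Let $R$ be a discrete valuation ring with uniformizer $\pi$. Take $S=Y=\Spec R$ with chart $\pi$, and $W=\Spec R[x,y]/(xy^3-\pi)$ with chart $x,y$. Let $X\subseteq W$ be any open neighborhood of the point $w$ where $x=y=0$. Then $t(x)=1$, $t(y)=0$ is a witness. No lift passes through $w$ itself, since $xy^3$ would then have valuation at least $4$. The proof produces
\[
T=\{z_1z_2^3=1\},\qquad \sigma=(\pi z_1,z_2),\qquad \gamma(u)=(u^{-3},u).
\]
In the special fiber, $\sigma\gamma(u)=(0,u)$ tends to $w$, so it lies in $X$ for all but finitely many $u$.
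\end{example}

\section{Applications to rational points}\label{s:points}

We first show that firmness along a proper log flat map is determined by contact orders, and then deduce Theorem~\ref{thm:dedekind}.

\subsection{Firmaments of proper maps}\label{ss:firmaments}

An \emph{s.n.c.\ pair} is a regular Noetherian scheme $Y$ with the log structure of a strict normal crossings divisor $D=\bigcup_j D_j$. A \emph{stratum} is a connected component $O$, with reduced structure, of the locus of points lying on exactly those $D_j$ with $j$ in a given set $J$. The cone complex of $Y$ has one cone for each stratum, and its set of integral points is
\[
\Sigma_Y(\NN)=\{(O,n): O\text{ a stratum with index set }J,\ n\in\ZZ_{>0}^J\}.
\]

A \emph{standard log point} is $s=\Spec k$ with log structure $k^*\times\NN$. A map $s\to Y$ landing in $O$ sends a local equation of $D_j$, for $j\in J$, to a pair $(\rho_j,n_j)$ with $n_j>0$. Its \emph{contact order} is $(O,n)$. A morphism $g\colon X\to Y$ of s.n.c.\ pairs induces a map $\Sigma_X(\NN)\to\Sigma_Y(\NN)$, which takes the contact order of $s\to X$ to that of $s\to Y$. The image $\Gamma_g$ of this map is the \emph{firmament} of $g$ \cite[\S2.4]{Abr09}, \cite[Definition 4.2]{HMPP25}.

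\begin{lemma}\label{lem:constant}
Let $g\colon X\to Y$ be a proper, log flat morphism of finite presentation. Let $B\to Y$ be a morphism with $B$ connected and Noetherian and $\Mbar_B$ constant. If $B\to Y$ is $g$-firm at one point, then it is $g$-firm.
\end{lemma}

\begin{proof}
The firm points of $B$ form an open set by Theorem~\ref{thm:base} and \ref{A:open}. It suffices to show that this set is stable under specialization, since it is then also closed.

Let $(w,t)$ be a witness over $b\in B$, and let $b'$ be a specialization of $b$. The map $X_B\to B$ is proper by \ref{A:fs}, so $w$ specializes to a geometric point $w'$ over $b'$. A cospecialization map $\Mbar_{X_B,w'}\to\Mbar_{X_B,w}$ commutes with the maps from $\Gamma(B,\Mbar_B)$, and this monoid is identified with every stalk of $\Mbar_B$. Composing with $t$ therefore gives a witness over $b'$.
\end{proof}

\begin{proposition}\label{prop:firmament}
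Let $g\colon X\to Y$ be a proper, log flat morphism of s.n.c.\ pairs. A standard log point of $Y$ is $g$-firm if and only if its contact order belongs to $\Gamma_g$.
\end{proposition}

\begin{proof}
A firm point lifts to $X$ after a field extension by Theorem~\ref{thm:main}, so its contact order belongs to $\Gamma_g$.

For the converse, we put all points of a given contact order $c=(O,n)$ into one family. Let $B_c\to O$ be the $\GG_m^J$-torsor of trivializations $\rho_j$ of the line bundles $\OO(-D_j)|_O$, for $j\in J$. It is nonempty, connected and Noetherian. Give it the log structure $\OO^*\times\NN$ in which $1\in\NN$ maps to $0\in\OO$. Sending each local equation $y_j$ of $D_j$ to $(\rho_j(y_j),n_j)$ defines a log morphism $B_c\to Y$. By construction, the standard log points of $Y$ with contact order $c$ are exactly the strict field-valued points of $B_c$.

The same construction on $X$ shows that every element of $\Sigma_X(\NN)$ is a contact order. So if $c\in\Gamma_g$, some standard log point with contact order $c$ lifts to $X$, and is therefore firm. By Lemma~\ref{lem:constant}, all points of $B_c$ are firm.
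\end{proof}

\begin{example}\label{ex:blowup}
Properness cannot be weakened to surjectivity. Let $Y=\Aff^2_\CC$ with its toric log structure. Let $X$ be the blowup of $Y$ at the origin, with the point $[1:1]$ of the exceptional curve removed. Then $g\colon X\to Y$ is surjective, log \'etale and of finite presentation.

The $\CC[[\pi]]$-points $(\pi,-\pi)$ and $(\pi,\pi)$ of $Y$ have the same contact order at the closed point $s$. The first lifts to $X$, so this contact order belongs to $\Gamma_g$. For the second, the f.s.\ fiber of the full blowup over $s$ is the single point $[1:1]$. Hence $X\times_Y^{\fs}s$ is empty and $s$ is not firm. So \cite[Theorem 1.11]{HMPP25} needs a further hypothesis.

The fiber over this $s$ in the category of all log schemes is the punctured exceptional curve, with generic characteristic monoid $\Mbar_s$. It therefore matters that Definition~\ref{def:firm} uses the f.s.\ fiber product.
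\end{example}

\subsection{Lifting points over Dedekind domains}\label{ss:dedekind}

Let $S$ be the spectrum of a Dedekind domain, $(Y,D)$ an s.n.c.\ pair, and $p\colon S\to Y$ a morphism of schemes with image not contained in $D$. Give $S$ the divisorial log structure of the finite set $p^{-1}(D)$. Then $p$ is a log morphism, and a choice of uniformizer makes each point of $p^{-1}(D)$ a standard log point. The point $p$ \emph{lies in the firmament} of $g\colon X\to Y$ when the contact orders of these points all belong to $\Gamma_g$.

\begin{proof}[Proof of Theorem~\ref{thm:dedekind}]
As in \cite{HMPP25}, the model comes from weak toroidalization. Take $f'\colon X'\to Y'$ from \ref{A:toroidal}. After shrinking $S$, it spreads out to a log morphism $g\colon\mathscr X'\to\mathscr Y'$ of smooth proper $S$-schemes with relative strict normal crossings divisors. Shrinking $S$ further, pullback of relative log differentials along $g$ remains locally split injective. So $f'$ and $g$ are log smooth by \ref{A:differentials}. The map $g$ is proper and dominant, hence surjective.

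(i) The $K$-point extends to $x\colon S\to\mathscr X'$ by properness. For a closed point $s\in S$, give $\Spec\OO_{S,s}$ the divisorial log structure of $s$. Then $x$ restricts to a log morphism on it. So the contact order of $g\circ x$ at $s$ comes from $\Sigma_{\mathscr X'}(\NN)$.

(ii) Let $p\colon S\to\mathscr Y'$ be such a point, and let $s\in S$. If $p(s)$ lies in the boundary, then $p$ is firm at $s$ by Proposition~\ref{prop:firmament}. Otherwise the log structures at $s$ and $p(s)$ are trivial. Firmness at $s$ then says only that the fiber of $g$ over $p(s)$ is nonempty, which holds. Thus $p$ is firm, and Theorem~\ref{thm:base} lifts it to $\mathscr X'$ on an \'etale neighborhood of each point of $S$.
\end{proof}

\appendix

\section{Background}\label{app}

Besides Kato's charts and the Nullstellensatz, Section~\ref{s:lifts} uses three facts.

\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
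\item\label{A:monoid} Let $N$ be a sharp f.s.\ monoid. Then $\gp N$ is free of finite rank, and some homomorphism $N\to\NN$ vanishes only at $0$ \cite[\S\S I.1.3, I.2.2]{Ogu18}. Consequently, for a geometric stalk $M$ of an f.s.\ log structure, the map $\gp M\to\gp{\Mbar}$ has a section. Any such section carries $\Mbar$ into $M$, which gives $M\cong\OO^*\times\Mbar$.

\item\label{A:open} A flat morphism of schemes that is locally of finite presentation is open \cite[2.4.6]{EGAIV}.

\item\label{A:section} A smooth morphism of schemes has a section over an \'etale neighborhood of each point of its image \cite[17.16.3]{EGAIV}.
\end{enumerate}

Section~\ref{s:points} uses three more.

\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*),resume]
\item\label{A:fs} The underlying scheme of an f.s.\ fiber product is finite over the fiber product of the underlying schemes \cite[\S III.2.1]{Ogu18}.

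\item\label{A:toroidal} Let $f\colon X\to Y$ be a dominant morphism of varieties over a field of characteristic zero. There are projective birational morphisms $X'\to X$ and $Y'\to Y$, from smooth varieties with strict normal crossings divisors, such that $f$ induces a toroidal morphism $f'\colon X'\to Y'$ \cite[Theorem 1.1]{ADK13}. Pullback of log differentials along such a morphism is locally split injective \cite[Remark 3.2]{Den13}.

\item\label{A:differentials} Let $g\colon X\to Y$ be a morphism of log smooth log schemes over $S$. If the map $g^*\Omega^1_{Y/S}\to\Omega^1_{X/S}$ of log differentials is locally split injective, then $g$ is log smooth \cite[Proposition 3.12]{Kat89}.
\end{enumerate}

\end{document}
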